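\documentclass[a4paper, 12pt]{article}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[a4paper, margin=2.7cm]{geometry}
\usepackage{amsmath, amsthm, amssymb}
\usepackage{enumerate}
\usepackage[colorlinks=true, citecolor=red]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{claim}{Claim}

\let\le\leqslant
\let\ge\geqslant
\newcommand{\B}{\mathcal{B}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}

\title{A linear Gyárfás-Sumner theorem for graphs of bounded boxicity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\sloppy
\maketitle

\begin{abstract}
We show that for every dimension $d$ and forest $F$, an intersection graph $G$ of axis-aligned boxes in $\R^d$ with no induced $F$ satisfies $\chi(G)=O_{d,F}(\omega(G))$. This improves a polynomial bound of Davies and Yuditsky and is optimal up to the constant.
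\end{abstract}

\section{Introduction}

We write $\chi(G)$ for the chromatic number of a graph $G$ and $\omega(G)$ for its clique number. A class of graphs is \emph{$\chi$-bounded} if $\chi$ is at most a function of $\omega$ on the class, and it is \emph{polynomially} or \emph{linearly} $\chi$-bounded if the function can be taken polynomial or linear. A graph is \emph{$F$-free} if none of its induced subgraphs is isomorphic to $F$.

Gyárfás~\cite{gyarfas} and Sumner~\cite{sumner} conjectured that $F$-free graphs are $\chi$-bounded whenever $F$ is a forest. This is still open. For general $F$ and bounded $\omega$, the best known bound on $\chi$ is polylogarithmic in the number of vertices, due to Bierbaumer and Bucić~\cite{BB}.

Intersection graphs of axis-aligned boxes are a natural test case. For rectangles in the plane, Chalermsook and Walczak~\cite{CW} proved that $\chi=O(\omega\log\omega)$, and no linear bound is known. In $\R^3$ the chromatic number is unbounded for triangle-free graphs~\cite{burling}, and even for graphs of large girth~\cite{davies}. Davies and Yuditsky~\cite{DY} proved the Gyárfás-Sumner conjecture for boxes in $\R^d$, with a polynomial bound whose degree is at least exponential in $d$. We reduce the degree to one.

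\begin{theorem}\label{main}
For every positive integer $d$ and forest $F$ there is a constant $C$ such that every $F$-free intersection graph $G$ of axis-aligned boxes in $\R^d$ satisfies $\chi(G)\le C\,\omega(G)$.
\end{theorem}

As $\chi\ge\omega$, the order of growth is best possible. Neither hypothesis can be dropped. For $d\ge3$ the conclusion fails whenever $F$ has a cycle~\cite{davies}. Without a bound on $d$ it fails already when $F$ consists of three isolated vertices, by Kim's bound on Ramsey numbers~\cite{kim}.

We deduce Theorem~\ref{main} from a structural statement in which the clique number does not appear.

\begin{theorem}\label{structure}
For every positive integer $d$ and forest $F$ there is a constant $C$ with the following property. Every $F$-free intersection graph of axis-aligned boxes in $\R^d$ has a vertex partition into at most $C$ induced subgraphs, each of which can be oriented so that every out-neighbourhood is a union of at most $C$ cliques.
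\end{theorem}

The closest earlier linear bounds are due to Nguyen and Oum~\cite{NO}. Let $\overline{mK_2}$ be the complement of a matching with $m$ edges. They proved that graphs that are both $F$-free and $\overline{mK_2}$-free are linearly $\chi$-bounded when every component of $F$ is a broom, and, using a theorem of Fox, Nenadov and Pham, for every forest $F$ when $m=2$. Box intersection graphs in $\R^d$ are $\overline{(d+1)K_2}$-free, since two non-edges of such a subgraph would be separated in the same coordinate and give an induced four-cycle in an interval graph. So Theorem~\ref{main} was known for forests of brooms.

Nguyen and Oum also conjectured that the $\overline{mK_2}$-free graphs in any hereditary $\chi$-bounded class are linearly $\chi$-bounded. Together with~\cite{DY}, this would give Theorem~\ref{main}. However, a construction of Tomon~\cite{tomon} yields the following, so that conjecture fails for $m=4$ and the forest has to be used directly.

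\begin{proposition}\label{sharp}
There is a hereditary class of intersection graphs of axis-aligned boxes in $\R^3$ that is polynomially $\chi$-bounded but not linearly $\chi$-bounded.
\end{proposition}

We prove Theorem~\ref{structure} by a self-improvement argument. We colour the boxes with a fixed number of colours and give each box $m$ points, so that of any two intersecting boxes of one colour, one contains a point of the other. This is trivial for large $m$, and we show that $m$ can always be replaced by $O(\sqrt m)$. If it cannot, then duality supplies a random clique so well spread that the old points rarely hit it. We glue copies of this clique along a tree, and the old colouring forces the tree to be induced.

The intersection patterns and Lemma~\ref{basic} come from~\cite{DY}. The combination of duality and weak nets in Lemma~\ref{dual} follows Alon and Kleitman~\cite{AK}. Tree-indexed random walks were used to find induced trees in~\cite{BB}.

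Section~\ref{sec:paths} produces the random clique and Section~\ref{sec:cliques} turns it into a tree. The three results above are proved in Section~\ref{sec:boxes}, and Section~\ref{sec:open} lists some problems.

\section{Directed paths}\label{sec:paths}

In this section we show that either a few points per box account for an edge of every long directed path, or there is a well spread random clique.

Throughout, $\B$ is a finite collection of closed axis-aligned boxes in $\R^d$ and $G$ is its intersection graph. The projection of a box $x$ to the $i$-th axis is $p_i(x)=[\ell_i(x),r_i(x)]$, and $\ell_1,r_1,\dots,\ell_d,r_d$ are the \emph{endpoint functions}. After enlarging the boxes slightly, we may assume that all endpoints on each axis are distinct. Let $T_k$ be the rooted tree in which every vertex of depth less than $k$ has $k$ children and every vertex of depth $k$ is a leaf. Every forest is an induced subgraph of some $T_k$.

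The \emph{pattern} of an ordered pair $(x,y)$ of distinct intersecting boxes records, for each endpoint function $\phi$, whether $\phi(x)<\phi(y)$. There are $4^d$ patterns. Given a pattern $R$, we write $x\to y$ if $x,y$ intersect and $(x,y)$ has pattern $R$. An \emph{$R$-path} is a sequence $x_0\to x_1\to\dots\to x_N$. It is an \emph{$R$-clique} if $x_i\to x_j$ for all $i<j$. A coordinate $i$ is \emph{shrinking} if $R$ prescribes $p_i(y)\subset p_i(x)$, and \emph{growing} if it prescribes $p_i(x)\subset p_i(y)$. Reversing an $R$-path gives a path of the opposite pattern, for which these two notions are exchanged.

\begin{lemma}\label{basic}
Let $R$ be a pattern.
\begin{enumerate}[(a)]
\item Every endpoint function is monotone along every $R$-path. An $R$-path whose first and last boxes intersect is an $R$-clique.
\item If the coordinate $i$ is not shrinking, then for every box $x$ some endpoint of $p_i(x)$ lies in $p_i(y)$ for all $y$ with $x\to y$.
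\item If $x\to y$ and $x\to y'$, where $y$ and $y'$ are disjoint, then every box on an $R$-path starting at $y$ is disjoint from every box on an $R$-path starting at $y'$.
\end{enumerate}
\end{lemma}

\begin{proof}
Monotonicity holds by definition. It implies that each box of a path contains the intersection of the first and last boxes, which gives (a). For (b), take $\ell_i(x)$ if $R$ prescribes $\ell_i(y)<\ell_i(x)$, and $r_i(x)$ otherwise. In (c), the boxes $y,y'$ must by (b) be separated in a shrinking coordinate, and this separation persists along the paths.
\end{proof}

An \emph{$m$-assignment} $W$ gives each box $x$ a set $W(x)$ of at most $m$ points of $\R^d$. It \emph{marks} a pair $xy$ if $y$ meets $W(x)$ or $x$ meets $W(y)$. A \emph{$(c,m)$-marking} of $\B$ is a colouring of $\B$ with at most $c$ colours, together with an $m$-assignment that marks every monochromatic edge of $G$.

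\begin{lemma}\label{dual}
For every pattern $R$ and all positive integers $N,q$, one of the following holds.
\begin{enumerate}[(i)]
\item Some $(8N^2q)^d$-assignment marks an edge of every $R$-path with $N$ edges.
\item There are a random $R$-path $X_0,\dots,X_N$ and an event $\mathcal E$ with $\Pr(\mathcal E)\ge1/2$ such that, for all $i<j$ and $P\in\R^d$,
\begin{align*}
\Pr(\mathcal E\text{ and }P\in X_j\mid X_0,\dots,X_i)&\le q^{-(j-i)},\\
\Pr(\mathcal E\text{ and }P\in X_i\mid X_j,\dots,X_N)&\le q^{-(j-i)}.
\end{align*}
\end{enumerate}
\end{lemma}

\begin{proof}
We may assume that there is an $R$-path with $N$ edges. Consider the game in which one player picks such a path, the other picks a $2Nq$-assignment, and the payoff is the number of marked edges of the path. Only the set of marked pairs matters, so the game is finite and the minimax theorem applies.

Suppose first that some random assignment $W$ has expected payoff at least $1/2$ against every path. Define a measure $\nu_x(S)=\mathbb E|W(x)\cap S|$, of total mass at most $2Nq$. Every path has an edge whose ends can be named $x,y$ so that $\nu_x(y)\ge1/(4N)$. On each axis, take the least points at which the distribution function of the projection of $\nu_x$ reaches $1/(4N),2/(4N),\dots$. There are at most $8N^2q$ of them, and they meet every closed interval of mass at least $1/(4N)$. The grid that they span meets every box $y$ with $\nu_x(y)\ge1/(4N)$. Assigning this grid to $x$ gives (i).

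Otherwise some random path $X_0,\dots,X_N$ has expected payoff at most $1/2$ against every $2Nq$-assignment. This depends only on the laws of the pairs $(X_{i-1},X_i)$, so we may assume that the path is a Markov chain. For each $1\le i\le N$ and each possible value $x$ of $X_{i-1}$, there is a set $W_i^+(x)$ of at most $q$ points such that
\[
\Pr\bigl(P\in X_i\text{ and }X_i\cap W_i^+(x)=\emptyset\mid X_{i-1}=x\bigr)\le1/q\qquad\text{for all }P\in\R^d.
\]
Indeed, keep adding a point that violates this; each addition increases the conditional probability that $X_i$ meets the set by more than $1/q$. Define $W_i^-(x)$ in the same way with $X_{i-1}$ and $X_i$ exchanged. Let $W(x)$ be the union of all these sets for $x$, and let $\mathcal E$ be the event that $W$ marks no edge of the path. As $W$ is a $2Nq$-assignment, $\Pr(\mathcal E)\ge1/2$.

Fix $i<j$ and $P$. For a box $x$, let $P_x$ be the point that agrees with $P$ in the shrinking coordinates and is given by Lemma~\ref{basic}(b) in the others. If $\mathcal E$ holds and $P\in X_j$, then for every $i<u\le j$ the box $X_u$ contains $P_{X_{u-1}}$ and misses $W_u^+(X_{u-1})$. Each of these $j-i$ events has probability at most $1/q$ given $X_0,\dots,X_{u-1}$. This proves the first inequality of (ii). The second follows by reversing the chain.
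\end{proof}

A random $R$-clique $(X_1,\dots,X_L)$ is \emph{$\delta$-spread} if $\Pr(P(X_i)\in X_j)\le\delta$ for all $i\ne j$ and all maps $P:\B\to\R^d$. Conditioning on an event of probability at least $\rho$ turns a $\delta$-spread clique into a $(\delta/\rho)$-spread one. In the next lemma, keeping only every $h$-th box of a path is what improves the spread.

\begin{lemma}\label{cliques}
Let $d,k,h,L$ be positive integers and let $N=khL$. There is an integer $q_0$ such that, if $G$ is $T_k$-free and Lemma~\ref{dual}(ii) holds for $R$, $N$ and some $q\ge q_0$, then there is a $4Nq^{-h}$-spread random $R$-clique with $L$ boxes.
\end{lemma}

\begin{proof}
For $0\le i\le N-hL$, let $\mathcal E_i$ be the event that $\mathcal E$ holds and $X_i$ meets $X_{i+hL}$. If $\Pr(\mathcal E_i)\ge1/(4N)$ for some $i$, then $(X_{i+h},X_{i+2h},\dots,X_{i+Lh})$ conditioned on $\mathcal E_i$ is as required, by Lemmas~\ref{basic}(a) and~\ref{dual}(ii).

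Suppose not. Then with probability at least $1/4$, the event $\mathcal E$ holds and no $\mathcal E_i$ does. In that case put $i_0=0$, and for $0\le s<k$ let $i_{s+1}$ be the largest $j$ such that $X_j$ meets $X_{i_s}$. By Lemma~\ref{basic}(a) we have $i_s<i_{s+1}<i_s+hL$, and $X_{i_0},\dots,X_{i_k}$ is an $R$-path that is induced in $G$. So there are fixed indices $i_0<\dots<i_k$ and an event $\mathcal F\subseteq\mathcal E$, of probability at least $\theta=1/(4N^k)$, on which the boxes $Y_s=X_{i_s}$ form an induced $R$-path.

Call $(y_0,\dots,y_s)$ \emph{good} if it is a possible value of $(Y_0,\dots,Y_s)$ and, given this value, $\mathcal F$ has probability at least $2^{-s}\theta$. Some $(y_0)$ is good. Take a good sequence with $s<k$, and let $Z$ be the set of boxes that extend it to a good sequence. Given the sequence, the probability that $\mathcal F$ holds and $Y_{s+1}\in Z$ is at least $2^{-s-1}\theta$. For any point $P$, the probability that $\mathcal F$ holds and $P\in Y_{s+1}$ is at most $1/q$. Thus at least $2^{-k}\theta q$ points are needed to meet all boxes of $Z$.

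If $Z$ has no $k$ pairwise disjoint boxes, then on each axis fewer than $k$ points meet all its projections, and so a grid of at most $k^d$ points meets all of $Z$. Taking $q_0>2^kk^d/\theta$, we conclude that every good sequence with $s<k$ has $k$ good extensions by pairwise disjoint boxes. These form a copy of $T_k$ whose root-to-leaf paths are induced $R$-paths. By Lemma~\ref{basic}(c) the whole copy is induced, a contradiction.
\end{proof}

\section{Random cliques}\label{sec:cliques}

The aim of this section is to find an induced tree from a marking and a sufficiently spread random clique (Lemma~\ref{tree}). We first need two lemmas that regularise the clique.

Fix a pattern $R$ and a probability distribution $\mu$ on $R$-cliques $\tau=(\tau_\alpha)$ of a given length. We call the indices $\alpha$ \emph{layers}, and only consider cliques in the support of $\mu$. For an endpoint function $\phi$ and layers $\alpha<\beta$, let $\phi[\alpha,\beta](\tau)$ be the closed interval with ends $\phi(\tau_\alpha)$ and $\phi(\tau_\beta)$. By monotonicity it contains the values of $\phi$ on all layers in between.

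Let $0<\eps<1$. An interval $J(\tau)$ depending on $\tau$ is \emph{pinned at} a layer $\kappa$ if there is a map $\pi:\B\to\R$ with $\pi(\tau_\kappa)\in J(\tau)$ for all $\tau$. It is \emph{loose at} $\kappa$ if for every map $\pi$ this event has probability at most $\eps$. An endpoint function $\phi$ is \emph{forward-pinned} if $\phi[\alpha,\beta]$ is pinned at $\kappa$ for all $\kappa<\alpha<\beta$, and \emph{backward-pinned} if this holds for all $\alpha<\beta<\kappa$. We define \emph{forward-loose} and \emph{backward-loose} in the same way. We say that $\mu$ is \emph{$\eps$-tidy} if
\begin{itemize}
\item every endpoint function is forward-pinned or forward-loose, and is backward-pinned or backward-loose;
\item there is a shrinking coordinate $a$ such that $p_a(\tau_\alpha)$ is loose at $\kappa$ for all $\kappa<\alpha$, and a growing coordinate $b$ such that $p_b(\tau_\alpha)$ is loose at $\kappa$ for all $\alpha<\kappa$.
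\end{itemize}

\begin{lemma}\label{tidy}
For all $d,M$ there is an integer $L$ such that for every $0<\eps<1$ there is $\rho>0$ with the following property. Every $\eps\rho$-spread random $R$-clique with $L$ boxes can be made $\eps$-tidy by conditioning on an event of probability at least $\rho$ and keeping only $2M+1$ of its layers.
\end{lemma}

\begin{proof}
Consider all pairs $(J,\kappa)$ where $\kappa$ is a layer and $J$ has the form $\phi[\alpha,\beta]$ or $p_i(\tau_\alpha)$. There are at most $3dL^3$ of them. If $J$ is neither pinned nor loose at $\kappa$, then conditioning on an event of probability more than $\eps$ makes it pinned, and all pinned pairs stay pinned. Repeating this, we make every pair pinned or loose by conditioning on an event of probability at least $\rho=\eps^{3dL^3}$. The clique is now $\eps$-spread.

Colour each triple of layers $\alpha<\beta<\gamma$ by recording, for all $\phi$ and $i$, whether $\phi[\beta,\gamma]$ is pinned at $\alpha$, whether $\phi[\alpha,\beta]$ is pinned at $\gamma$, and whether $p_i(\tau_\beta)$ is pinned at $\alpha$ and at $\gamma$. The number of colours depends only on $d$. By Ramsey's theorem, for suitable $L$ there are $2M+3$ layers all of whose triples have the same colour. Keep all of these but the first and the last. The first condition for tidiness then holds.

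Let $\kappa<\alpha$ be kept layers. If every $p_i(\tau_\alpha)$ were pinned at $\kappa$, then $\tau_\alpha$ would always contain a point determined by $\tau_\kappa$, contrary to the clique being $\eps$-spread. So some $p_a(\tau_\alpha)$ is loose at $\kappa$, and by homogeneity the same $a$ works for all kept $\kappa<\alpha$. It is shrinking by Lemma~\ref{basic}(b). The coordinate $b$ is found symmetrically.
\end{proof}

From now on the layers are $-M,\dots,M$, and $\tau_0$ is the \emph{centre} of $\tau$. To \emph{resample $\tau$ at $\kappa$} is to choose $\tau'$ according to $\mu$ conditioned on $\tau'_\kappa=\tau_\kappa$. Such a step \emph{raises} a function $\phi$ if $\phi(\tau'_0)\ge\phi(\tau_0)$.

\begin{lemma}\label{moves}
For all $d,n$ there is $\eta>0$ such that the following holds for $M=9n$, every distribution $\mu$ and all coordinates $a,b$. There are signs $\sigma,\sigma'\in\{1,-1\}$, a set $\Lambda\subseteq\{n+2,n+4,\dots,9n\}$ of size $n$, and sets of cliques $H_1\supseteq\dots\supseteq H_n$ with $\mu(H_n)\ge\eta$, such that for all $1\le j<n$ and $\tau\in H_{j+1}$:
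\begin{enumerate}[(i)]
\item for every layer $\kappa$ and every $\phi$ among the functions $\pm\ell_i,\pm r_i$, with probability at least $\eta$, resampling $\tau$ at $\kappa$ gives a member of $H_j$ and raises $\phi$;
\item for every $\kappa\in\Lambda$, with probability at least $\eta$, resampling $\tau$ at $\kappa$ gives a member of $H_j$ and raises all three of $\ell_a$, $\sigma r_a$ and $\sigma'\ell_b$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $H$ be a non-empty set of cliques and put $\xi=\mu(H)/(8d(2M+1))$. Fix $\kappa$ and $\phi$. Call $\tau\in H$ \emph{stuck} if the probability that resampling it at $\kappa$ gives a member of $H$ and raises $\phi$ is less than $\xi$. Among the stuck cliques with a given box in layer $\kappa$, consider one that minimises $\phi(\tau_0)$. All of them are successful outcomes for this one, so their conditional measure is less than $\xi$. Thus the stuck cliques have total measure at most $\xi$.

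Delete the stuck cliques for all $4d(2M+1)$ choices of $\kappa$ and $\phi$. This leaves measure at least $\mu(H)/2$. For every remaining $\tau$ and every $\kappa$, there are signs $\sigma,\sigma'$ such that, with probability at least $\xi/4$, resampling gives a member of $H$ and raises $\ell_a$, $\sigma r_a$ and $\sigma'\ell_b$. So on some subset $H'$ of the remaining cliques, of measure at least $\mu(H)/(2\cdot4^{2M+1})$, these signs can be chosen to depend only on $\kappa$.

Starting from the support of $\mu$, apply the operation $H\mapsto H'$ a total of $n4^{2M+1}$ times. Some $n$ of these steps make the same choice of signs for every layer. Let $H_1\supseteq\dots\supseteq H_n$ be their outputs, and note that the input of the step producing $H_{j+1}$ is contained in $H_j$. Finally, some $n$ of the $4n$ layers $n+2,n+4,\dots,9n$ have the same signs. All the probabilities involved are bounded below in terms of $d$ and $n$.
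\end{proof}

We come to the main lemma. It is important that $L$ does not depend on $c$, and that neither $L$ nor $\delta$ depends on $m$.

\begin{lemma}\label{tree}
For all $d,k$ there is an integer $L$ such that for every $c$ there is $\delta>0$ with the following property. If, for some $m\ge1$, the collection $\B$ has a $(c,m)$-marking and a $(\delta/m)$-spread random $R$-clique with $L$ boxes, then $G$ has an induced $T_k$.
\end{lemma}

\begin{proof}
Let $T=T_k$, $n=|V(T)|$ and $M=9n$. Take $L$ from Lemma~\ref{tidy} and $\eta$ from Lemma~\ref{moves}. Let $\eps>0$ be sufficiently small in terms of $d,n,\eta$, take $\rho$ from Lemma~\ref{tidy}, and put $\delta=\eps\rho c^{-L}$. Condition the random clique on its most likely sequence of colours and then apply Lemma~\ref{tidy}. We obtain an $\eps$-tidy and $(\eps/m)$-spread distribution $\mu$ with layers $-M,\dots,M$, in which all centres have the same colour. Let $a,b$ be as in the definition of tidiness, and apply Lemma~\ref{moves}. We distinguish two cases.
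\begin{description}
\item[Case 1:] $r_a$ is backward-loose and $\sigma=1$.
\item[Case 2:] $r_a$ is backward-pinned or $\sigma=-1$.
\end{description}
In Case 2 we assume that $\sigma'=1$. If $\sigma'=-1$, the argument is the mirror image in coordinate $b$, with $-r_b$ in place of $\ell_b$ in (T3) below.

\medskip\noindent\emph{The random tree.}
Call a vertex of $T$ a \emph{source} if its depth is even and a \emph{sink} if it is odd. Order the vertices so that parents precede their children, and order the edges in the same way as their child ends. Write $\Lambda=\{\kappa_1>\dots>\kappa_n\}$. Give the $j$-th vertex $y$ the layer $\lambda(y)=-\kappa_j$ if it is a source and $\lambda(y)=\kappa_j$ if it is a sink. So $|\lambda|$ drops by at least $2$ at each step of the order and is always at least $n+2$.

We choose a clique $\tau^e$ for each edge $e$ in turn. For the first edge, choose it according to $\mu$. For a later edge $e$ with parent end $u$, let $e'$ be the latest earlier edge at $u$, and obtain $\tau^e$ by resampling $\tau^{e'}$ at $\lambda(u)$. We call this a \emph{step at $u$}. The cliques of all edges at a vertex $y$ have the same box in layer $\lambda(y)$, and we denote this box also by $y$. Adjacent vertices of $T$ become distinct intersecting boxes. It remains to find an outcome in which non-adjacent vertices become disjoint boxes.

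The probability of a consistent outcome is
\[
\prod_{e}\mu(\tau^e)\Big/\prod_y\mu\bigl(\{\tau:\tau_{\lambda(y)}=y\}\bigr)^{\deg(y)-1},
\]
which does not depend on the root. Given an edge $e$ with an end $z$, say that $e'$ is \emph{behind $z$} if it lies in the component of $T-e$ containing $z$. Rerooting shows that $\tau^e$ has law $\mu$ and that, given the box $z$, it is independent of the cliques of the edges behind $z$. Consequently, if $J$ is loose at $\lambda(z)$, then a number determined by those cliques lies in $J(\tau^e)$ with probability at most $\eps$. Likewise, a point determined by them lies in $\tau^e_0$ with probability at most $\eps/m$.

We claim that some outcome has the following three properties.
\begin{enumerate}[(T1)]
\item Let $z$ be an end of $e$, let $e'$ be behind $z$, and let $J$ be an interval of the form $\phi[\alpha,\beta]$ or $p_i(\tau_\alpha)$ that is loose at $\lambda(z)$. Then $J(\tau^e)$ contains no endpoint of a projection of a box of $\tau^{e'}$.
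\item The centres $\tau^e_0$ are pairwise disjoint.
\item Every step at a sink raises $\ell_a$, $\sigma r_a$ and $\sigma'\ell_b$. Every step at a source raises $\ell_a$ in Case 1, and raises $\ell_b$ in Case 2.
\end{enumerate}
By the union bound, (T1) fails with probability $O_{d,n}(\eps)$. For (T2), let $W$ be the assignment of the given marking, and add a point of $x$ to each $W(x)$, so that $|W(x)|\le2m$. All centres have one colour, so if two of them intersect or coincide, then one meets the set assigned to the other. For each pair of edges this has probability at most $4\eps$. Finally, by Lemma~\ref{moves}, with probability at least $\eta^n$ property (T3) holds and the clique of the $j$-th edge lies in $H_{n+1-j}$ for every $j$. Since $\eps$ is small, there is an outcome satisfying (T1)--(T3), which we now fix.

\medskip\noindent\emph{Cliques at a common vertex.}
A layer is \emph{inner} for a vertex $z$ if it is strictly on the same side of $\lambda(z)$ as $0$. Say that $\phi$ (and also $-\phi$) is \emph{pinned for $z$} if $z$ is a source and $\phi$ is forward-pinned, or $z$ is a sink and $\phi$ is backward-pinned. Otherwise it is \emph{loose for $z$}. Let $e,e'$ be distinct edges at $z$.
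\begin{enumerate}
\item[(P)] If $\phi$ is pinned for $z$ and the layers $\alpha-1,\alpha+1$ are inner for $z$, then $\phi(\tau^e_\alpha)\in\phi[\alpha-1,\alpha+1](\tau^{e'})$.
\item[(L)] If $\phi$ is loose for $z$, the steps at $z$ raise $\phi$, and $e'$ precedes $e$, then $\phi(\tau^{e'}_\alpha)<\phi(\tau^e_\beta)$ for all layers $\alpha,\beta$ that are inner for $z$.
\end{enumerate}
For (P), the box $z$ determines a point of $\phi[\alpha-1,\alpha]$ and a point of $\phi[\alpha,\alpha+1]$ that work for both cliques, and $\phi(\tau^e_\alpha)$ lies between them. For (L), the two intervals spanned by $\phi$ on the inner layers are disjoint by (T1), and the centres determine their order.

For an edge $e$ joining a source $u$ and a sink $v$, define
\[
A_e=p_a\bigl(\tau^e_{\lambda(u)+1}\bigr),\qquad B_e=p_b\bigl(\tau^e_{\lambda(v)-1}\bigr).
\]
Then $p_a(v)\subset p_a(\tau_0^e)\subset A_e\subset p_a(u)$ and $p_b(u)\subset p_b(\tau_0^e)\subset B_e\subset p_b(v)$. By (T1), the intervals $A_e$ of the edges at a source are pairwise disjoint, and so are the intervals $B_e$ of the edges at a sink. By (T3), in Case 1 the former appear from left to right in the order of the edges, and in Case 2 the latter do.

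\begin{claim}\label{control}
Let $e=wz$, where $w$ is the parent of $z$, and let $y$ be a child of $z$. If $z$ is a sink, then $\ell_a(y)\ge\min A_e$, and in Case 2 also $r_a(y)\le\max A_e$. If $z$ is a source, then in Case 2 we have $\ell_b(y)\ge\min B_e$.
\end{claim}

Each inequality has the form $\phi(y)\ge\phi(\tau^e_\alpha)$, where $\phi$ is $\ell_a$, $-r_a$ or $\ell_b$ respectively, and $\alpha$ is the layer next to $\lambda(w)$ in the direction of $0$. In each instance $\phi$ increases along a clique as we move from layer $\lambda(w)$ towards layer $\lambda(z)$. If $\phi$ is pinned for $z$, the inequality follows from (P), since $|\lambda(y)|\le|\lambda(w)|-2$. If $\phi$ is loose for $z$, then the steps at $z$ raise it, and the inequality follows from (L). This proves Claim~\ref{control}.

\begin{claim}\label{outersink}
Let $v$ be a child of a source $u$, and let $e'=ut$ be an edge preceding $e=uv$. Then the box $t$ is disjoint from every source $s$ that is a descendant of $v$.
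\end{claim}

Applying Claim~\ref{control} repeatedly on the way from $v$ down to $s$ gives $\ell_a(s)\ge\min A_e$, and in Case 2 it gives $p_a(s)\subseteq A_e$. Now $p_a(t)\subset A_{e'}$. The interval $A_{e'}$ is disjoint from $A_e$, and in Case 1 it lies to its left. This proves Claim~\ref{outersink}.

\begin{claim}\label{outersource}
Let $w$ be a child of a sink $v$, and let $e'=vs$ be an edge preceding $e=vw$. Then the box $s$ is disjoint from every sink $t$ that is a descendant of $w$.
\end{claim}

In Case 2, repeated use of Claim~\ref{control} gives $\ell_b(t)\ge\min B_e$, while $p_b(s)\subset B_{e'}$ lies to the left of $B_e$. In Case 1, (L) gives $r_a(s)<\max A_e$. At each source, the intervals $A_f$ of the edges $f$ to its children lie to the right of the interval of the edge to its parent. So in coordinate $a$, the children of $w$ lie to the right of $A_e$, and every later sink on the way to $t$ lies to the right of its grandparent. Hence $\ell_a(t)>\max A_e>r_a(s)$. This proves Claim~\ref{outersource}.

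\medskip\noindent\emph{Non-adjacent vertices.}
Let $t,t'$ be distinct sinks, and let $u$ be the neighbour of $t$ on the path to $t'$. The interval $p_a(\tau_{\lambda(t)})$ is loose at $\lambda(u)$, so by (T1) $p_a(t)$ contains no endpoint of $p_a(t')$. The same holds with $t,t'$ exchanged, so the two boxes are disjoint. Two sources are disjoint by the same argument in coordinate $b$.

Now let $s$ be a source and $t$ a sink, joined in $T$ by a path $s=y_0,y_1,\dots,y_j=t$ with $j\ge3$. Suppose that $t$ precedes $y_{j-2}$. Then $y_{j-2}$ is not the parent of $y_{j-1}$, so it is a child of $y_{j-1}$. Moreover $s$ is a descendant of $y_{j-2}$, and the edge $y_{j-1}t$ precedes $y_{j-1}y_{j-2}$. So $s$ and $t$ are disjoint by Claim~\ref{outersink}. If $s$ precedes $y_2$, then Claim~\ref{outersource} applies in the same way. We may therefore assume that
\begin{equation}\label{inner}
\lambda(y_2)\le\lambda(s)-2\qquad\text{and}\qquad\lambda(y_{j-2})\ge\lambda(t)+2 .
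\end{equation}

Write $\tau^i$ for the clique of the edge $y_{i-1}y_i$. By (T2), the centres $\tau^1_0$ and $\tau^j_0$ are separated in some coordinate. Let $r$ and $\ell$ be the right and left endpoint functions of this coordinate. The rest of the argument does not use (T3), so by symmetry we may assume that
\begin{equation}\label{sep}
r(\tau^1_0)<\ell(\tau^j_0).
\end{equation}
We show that the two centres can be replaced by $s$ and $t$.

Suppose that $r$ is both forward-pinned and backward-pinned. Applying (P) at $y_1,\dots,y_{j-1}$ in turn gives $r(\tau^1_0)\in r[-(j-1),j-1](\tau^j)$; the layers used are inner since $j\le n$. As $\tau^j$ is a clique, every point of this interval is at least $\ell(\tau^j_0)$, contradicting~\eqref{sep}. So $r$ is loose in at least one direction. The same holds for $\ell$, by following the path from the other end.

If $r$ is backward-loose, let $J=r[\lambda(s),0](\tau^1)$, which is loose at $\lambda(y_1)$. Otherwise $r$ is backward-pinned and forward-loose, and we let $J=r[\lambda(s)-1,1](\tau^2)$, which is loose at $\lambda(y_2)$ by~\eqref{inner}. Either way $J$ contains both $r(s)$ and $r(\tau^1_0)$, in the second case by (P) at $y_1$. Since $j\ge3$, (T1) shows that $\ell(\tau^j_0)\notin J$. With~\eqref{sep} this gives $r(s)<\ell(\tau^j_0)$.

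If $\ell$ is forward-loose, let $J'=\ell[0,\lambda(t)](\tau^j)$, which is loose at $\lambda(y_{j-1})$. Otherwise $\ell$ is forward-pinned and backward-loose, and we let $J'=\ell[-1,\lambda(t)+1](\tau^{j-1})$, which is loose at $\lambda(y_{j-2})$ by~\eqref{inner}. Either way $J'$ contains both $\ell(t)$ and $\ell(\tau^j_0)$, in the second case by (P) at $y_{j-1}$. As $s$ is a box of $\tau^1$, (T1) shows that $r(s)\notin J'$. Hence $r(s)<\ell(t)$.

So all non-adjacent vertices of $T$ are disjoint boxes, and $G$ has an induced $T_k$.
\end{proof}

\section{Box intersection graphs}\label{sec:boxes}

We can now combine the two previous sections. The following is Theorem~\ref{structure} in the language of markings.

\begin{theorem}\label{marking}
For all $d,k$ there are integers $c,m_0$ such that every finite collection $\B$ of axis-aligned boxes in $\R^d$ with distinct endpoints and a $T_k$-free intersection graph has a $(c,m_0)$-marking.
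\end{theorem}

\begin{proof}
Take $L$ from Lemma~\ref{tree}, and put $h=2d$, $N=khL$ and $c=N^{4^d}$. Take $\delta$ from Lemma~\ref{tree} for this $c$, and $q_0$ from Lemma~\ref{cliques}. Let $K=\max\{1,q_0,(4N/\delta)^{1/h}\}$. All these numbers depend only on $d$ and $k$.

Let $m$ be the least positive integer such that $\B$ has a $(c,m)$-marking. It exists, because we can assign to each box a point of every box. Put $q=\lceil Km^{1/h}\rceil$, so that $4Nq^{-h}\le\delta/m$. If Lemma~\ref{dual}(ii) held for some pattern, then Lemma~\ref{cliques} would give a $(\delta/m)$-spread random clique with $L$ boxes, and Lemma~\ref{tree} would give an induced $T_k$. So Lemma~\ref{dual}(i) holds for all $4^d$ patterns. Let $W$ be the union of the resulting assignments. For every box $x$,
\[
|W(x)|\le4^d(8N^2q)^d\le(64N^2K)^d\sqrt m .
\]

For each pattern $R$, let $g_R(x)$ be the largest number of edges in an $R$-path that ends at $x$ and has no edge marked by $W$. Then $0\le g_R(x)<N$. Colour $x$ with the vector $(g_R(x))_R$, which uses at most $c$ colours. If $xy$ is an unmarked edge and $(x,y)$ has pattern $R$, then $g_R(y)>g_R(x)$. So $W$ marks every monochromatic edge. The minimality of $m$ now gives $m\le(64N^2K)^d\sqrt m$, that is, $m\le(64N^2K)^{2d}$.
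\end{proof}

\begin{proof}[Proof of Theorems~\ref{main} and~\ref{structure}]
Choose $k$ so that $F$ is an induced subgraph of $T_k$, and take a $(c,m_0)$-marking from Theorem~\ref{marking}. Orient each monochromatic edge $xy$ from $x$ to $y$ so that $y$ meets $W(x)$. The boxes containing a given point form a clique, so every out-neighbourhood is a union of at most $m_0$ cliques. This proves Theorem~\ref{structure}. All out-degrees are at most $m_0\,\omega(G)$, so each colour class induces a $2m_0\,\omega(G)$-degenerate graph. Therefore $\chi(G)\le c\,(2m_0\,\omega(G)+1)$.
\end{proof}

It remains to prove Proposition~\ref{sharp}. The lower bound is essentially Tomon's~\cite{tomon}, and we include a short proof for completeness. Here boxes are allowed to share endpoints.

\begin{proof}[Proof of Proposition~\ref{sharp}]
Consider sets of boxes in $\R^3$ in which any two intersecting boxes have nested projections on each axis. Their intersection graphs form a hereditary class. For $I\subseteq\{1,2,3\}$, write $x\preceq_I y$ if $p_i(x)\supseteq p_i(y)$ for $i\in I$ and $p_i(x)\subseteq p_i(y)$ for $i\notin I$. These are eight partial orders whose chains are cliques, and the ends of every edge are comparable in one of them. Colouring each box by its eight heights gives $\chi\le\omega^8$.

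Let $t$ be large, and put $D=\binom{t+2}2$, $s=D^2$, $V=s^t$ and $p=t^{-1/2}$. A \emph{block} is a product of three intervals $[j_is^{-t_i},(j_i+1)s^{-t_i})\subseteq[0,1)$, where the $j_i,t_i$ are non-negative integers with $t_1+t_2+t_3=t$. Moving all right endpoints slightly to the left turns the blocks into closed boxes of the kind above with the same intersection graph. There are $DV$ blocks, each of volume $1/V$, and every point of $[0,1)^3$ is in exactly $D$ of them. Distinct blocks overlap in volume at most $1/(sV)$.

Let $S$ be a set of at least $2V$ blocks, and let $f$ be the sum of their indicator functions. By convexity $\int f(f-1)\ge|S|/V$, so some block has at least $s$ neighbours in $S$. We now use the method of Kleitman and Winston~\cite{KW}. Given a stable set $Y$, start with $S$ being the set of all blocks. While $|S|\ge2V$, delete the first block of maximum degree in $S$, in a fixed order. If it belongs to $Y$, record it and delete its neighbours too. At most $DV/s=V/D$ blocks are recorded, and they determine the final set $S$. Hence every stable set lies in one of at most $(eD^2)^{V/D}$ \emph{containers}, each of size at most $3V$.

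Keep each block independently with probability $p$. By the Chernoff bound, a given container keeps at least $18pV$ blocks with probability at most $2^{-18pV}$, and a given point lies in at least $6pD$ kept blocks with probability at most $2^{-6pD}$. Every clique has a common point, and only $V^3$ points need to be considered. As $(V/D)\log D=o(pV)$ and $\log V=o(pD)$, with high probability none of these events occurs and at least $pDV/2$ blocks are kept. Then $\chi\ge D/36$ and $\omega\le6pD$, so $\chi/\omega\ge\sqrt t/216$.
\end{proof}

\section{Open problems}\label{sec:open}

Theorem~\ref{main} settles the dependence on $\omega$, but our constant comes from Ramsey's theorem and is very large. It must depend on $F$ when $d\ge3$, by Burling's construction. In the plane, removing the dependence on $F$ is equivalent to the open problem of whether rectangle intersection graphs are linearly $\chi$-bounded.

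\begin{problem}
For fixed $d$, can the constant in Theorem~\ref{main} be taken polynomial in $|V(F)|$?
\end{problem}

The analogue for covering by cliques is also natural. Without the forest it fails for $d\ge3$~\cite{tomon}.

\begin{problem}
Can every $F$-free intersection graph $G$ of axis-aligned boxes in $\R^d$ be covered by $O_{d,F}(\alpha(G))$ cliques, where $F$ is a forest and $\alpha(G)$ is the size of a largest stable set?
\end{problem}

Finally, we have not resolved the following conjecture, which says that box intersection graphs are Pollyanna in the sense of~\cite{CCDO}. By Theorem~\ref{main}, a counterexample would have to contain every forest. By Proposition~\ref{sharp}, the word ``polynomially'' cannot be replaced by ``linearly''.

\begin{conjecture}[Davies and Yuditsky~\cite{DY}]
For every $d$, each hereditary $\chi$-bounded class of intersection graphs of axis-aligned boxes in $\R^d$ is polynomially $\chi$-bounded.
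\end{conjecture}

\end{document}
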